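\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Unbiased stochastic Navier-Stokes equation]{On a basis-free solution of the unbiased stochastic Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

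\begin{abstract}
A Navier-Stokes equation with Wick type nonlinearity was studied by Mikulevicius and Rozovskii. Their main theorem states that it has a unique generalized solution, which is adapted and does not depend on the Cameron-Martin basis. A short self-contained proof of this theorem is given. The solution is constructed directly on iterated It\^{o} integrals by one recursion, with no choice of basis and no approximation of test functions. The required Stokes estimate is derived from a scalar energy inequality.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Navier-Stokes equation\footnote{Repeated spatial indices are summed.}
\begin{equation}\label{det}
\begin{aligned}
\partial_t\bu_0&=\partial_i(a^{ij}\partial_j\bu_0)+b^i\partial_i\bu_0-u_0^k\partial_k\bu_0+\nabla P_0+\bff,\\
\bu_0(r)&=\bw_0,\qquad \dv\bu_0=0,
\end{aligned}
\end{equation}
together with its Wick perturbation
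\begin{equation}\label{nse}
\begin{aligned}
\partial_t\bu&=\partial_i(a^{ij}\partial_j\bu)+b^i\partial_i\bu-u^k\lozenge\partial_k\bu+\nabla P+\bff\\
&\quad+[\sigma^i\partial_i\bu+\bg-\nabla\tilde P]\lozenge\dot W_t,\\
\bu(r)&=\bw,\qquad \dv\bu=0.
\end{aligned}
\end{equation}
Here $r\le t\le T$, $x\in\mathbf{R}^d$, $d\ge2$, and $W$ is a cylindrical Wiener process in a separable Hilbert space $Y$. The perturbation is called \emph{unbiased} because the generalized mean of $\bu$ solves \eqref{det}.

Mikulevicius and Rozovskii \cite[Theorem 2]{MR} proved that \eqref{nse} has a unique generalized solution for as long as \eqref{det} has a solution in $\mathbb{H}^2_2\cap\mathbb{H}^2_p$, $p>d$. They also proved that this solution is adapted and extends the Wiener chaos solutions in all bases. Their proof first solves for the chaos coefficients in a special basis, whose span approximates every bounded function $h$ in all $L_q$-norms. A stability estimate and a diagonal argument then extend the solution to the iterated integrals $p_M(h)$. Adaptedness is obtained from a second special basis, split at a given time. The deterministic part relies on an $L_p$-theory of the Stokes and Navier-Stokes systems (see \cite{M}, \cite{MR04} for this theory).

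We prove the same theorem, under the same assumptions, without any of these steps. The values of the solution on $p_M(h)$ satisfy a triangular system, which is easy to solve for fixed $h$. The difficulty is that the $p_M(h)$ are linearly dependent, so it is not clear that these values define a linear functional. One application of the It\^{o} isometry shows that linear relations are respected by products (Lemma \ref{wick}), and hence by the whole recursion. Adaptedness and independence of basis then follow from uniqueness for the triangular system.

The deterministic part is also proved in full. After applying $1-\Delta$, the Stokes system becomes a scalar parabolic equation for each component, coupled through lower order terms only (see the Appendix). Apart from textbook facts about Sobolev spaces, Riesz transforms and It\^{o} integrals, we quote only the $L_2$ theorem of J.-L. Lions.

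The definitions and the triangular system are those of \cite{MR}. Converting Wick products into ordinary products by testing is the $S$-transform method of white noise analysis (see \cite{HOUZ}, \cite{KLS}). Linear equations were characterized through bounded functions $h$ in \cite[Theorem 3.7]{LR}, and related nonlinear equations were solved by chaos expansion in \cite{KL}, \cite{LPSZ}. Lemma \ref{wick} is a form of the standard fact that the Wick product is dual to the coproduct of the symmetric algebra. Energy estimates with truncated powers are classical, and an $L_p$ energy inequality also appears in \cite[Appendix II]{MR}. Using incompressibility to lower the order of the pressure is a known device as well (cf.\ \cite{M}). What we contribute is the shorter proof assembled from these tools.

\subsection{Notation}

We write $|\cdot|_q$ for the norm of $L_q=L_q(\mathbf{R}^d)$, and $H^k_q=(1-\Delta)^{-k/2}L_q$, with norm $|\cdot|_{k,q}$. The corresponding spaces of vector fields are $\mathbb{H}^k_q$, and $\|\cdot\|_{k,q}$ is the norm for fields with $Y$-valued components. Fix $p>d$ and set
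\[
\X^k=\mathbb{H}^k_2\cap\mathbb{H}^k_p,\qquad |\bu|_{(k)}=|\bu|_{k,2}+|\bu|_{k,p},\qquad k=0,1,2,
\]
\[
\cU=C([r,T],\X^2),\qquad \cV=L_2([r,T],\X^1).
\]
Let $\cP$ be the $L_2$-orthogonal projection onto solenoidal (divergence free) fields.

We use the following facts (see \cite{St}). For integers $k\ge0$ and $1<q<\infty$, the space $H^k_q$ is the Sobolev space $W^k_q$, and $\cP$ is bounded on $\mathbb{H}^k_q$. Since $p>d$,
\begin{equation}\label{sob}
|\bu|_\infty+|\nabla\bu|_\infty\le C|\bu|_{(2)}.
\end{equation}

\section{Generalized Random Variables and Processes}

\subsection{Wiener chaos}

Let $\mathbf{H}=L_2([0,T],Y)$ and $\mathbf{L}=L_\infty([0,T],Y)$. As in \cite{MR}, convergence $h_n\to h$ in $\mathbf{L}$ means convergence in $L_q([0,T],Y)$ for every $q\in[2,\infty)$. For $h\in\mathbf{L}$ put $p_0(h)=1$ and
\[
p_M(h)=\int_0^T\int_0^{s_M}\cdots\int_0^{s_2}h(s_1)dW_{s_1}\cdots h(s_M)dW_{s_M},\qquad M\ge1.
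\]
By the It\^{o} isometry,
\begin{equation}\label{iso}
\mathbf{E}\,p_M(h)p_{M'}(h')=1_{M=M'}\,(h,h')_{\mathbf{H}}^M/M!.
\end{equation}
Let $\cT_M$ be the linear span of $\{p_M(h):h\in\mathbf{L}\}$ in $L_2(\Omega)$. The space of test random variables is the algebraic direct sum $\cT=\bigoplus_{M\ge0}\cT_M$.

Bases are needed only to state the comparison with chaos solutions. Let $\mathcal{B}$ be the class of orthonormal bases $\mathbf{b}=\{e_k\}$ of $\mathbf{H}$ with all $e_k\in\mathbf{L}$. It contains the bases used in \cite{MR}. For a multiindex $\alpha=(\alpha_k)_{k\ge1}$ with $|\alpha|=\sum_k\alpha_k<\infty$, set
\[
\xi_\alpha=\frac1{\sqrt{\alpha!}}\prod_kH_{\alpha_k}\Big(\int_0^Te_k\,dW\Big),
\]
where $H_n$ are the monic Hermite polynomials. The $k$th unit multiindex is denoted by $\varepsilon_k$. For a finitely supported real sequence $z$ and $e_z=\sum_kz_ke_k$, the generating function of the Hermite polynomials gives the classical identity
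\begin{equation}\label{gen}
p_M(e_z)=\sum_{|\alpha|=M}\frac{z^\alpha}{\sqrt{\alpha!}}\,\xi_\alpha .
\end{equation}
The coefficients of a polynomial are linear combinations of its values, so $\xi_\alpha\in\cT$. Thus $\mathcal{D}(\mathbf{b})=\operatorname{span}\{\xi_\alpha\}\subseteq\cT$.

\subsection{Generalized random variables and processes}

Let $E$ be a Banach space.

\begin{definition}\label{grv}
(a) $\cT'(E)$ is the space of linear maps $v:\cT\to E$, $\eta\mapsto\langle\eta,v\rangle$, such that $v^{M,h}=\langle p_M(h),v\rangle$ is sequentially continuous in $h\in\mathbf{L}$ for each $M$.

(b) $v\in\cT'(E)$ is $\mathcal{F}^W_t$-measurable if $v^{M,h}=v^{M,h1_{[0,t]}}$ for all $M$ and $h$.

(c) $C\cT'([r,T],E)$ is the space of functions $u:[r,T]\to\cT'(E)$ such that $\langle\eta,u(t)\rangle$ is continuous in $t$ for each $\eta\in\cT$. Such a process is adapted if $u(t)$ is $\mathcal{F}^W_t$-measurable for every $t\in[r,T]$.
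\end{definition}

Denote by $\Pi_M(E)$ the vector space of sequentially continuous maps $\Phi:\mathbf{L}\to E$ of the form $\Phi(h)=\ell(p_M(h))$, with $\ell:\cT_M\to E$ linear. Since the sum $\cT=\bigoplus\cT_M$ is direct, an element $v\in\cT'(E)$ is the same thing as a sequence of maps $v^{M,\cdot}\in\Pi_M(E)$, $M\ge0$.

Constant maps belong to $\Pi_0(E)$. A bounded linear operator $E\to E'$ sends $\Pi_M(E)$ into $\Pi_M(E')$. Finally, $p_1$ is linear and injective, so the map $h\mapsto h$ belongs to $\Pi_1(L_4([0,T],Y))$.

\subsubsection{Wick product}

\begin{lemma}\label{wick}
Let $\beta:E\times E'\to E''$ be a bounded bilinear map of Banach spaces. If $\Phi\in\Pi_K(E)$ and $\Psi\in\Pi_L(E')$, then $h\mapsto\beta(\Phi(h),\Psi(h))$ belongs to $\Pi_{K+L}(E'')$.
\end{lemma}

\begin{proof}
Continuity is clear. Write $\Phi=\ell\circ p_K$, $\Psi=\ell'\circ p_L$ and $M=K+L$. We must show that a finite relation $\sum_jc_jp_M(h_j)=0$ implies $\sum_jc_j\beta(\Phi(h_j),\Psi(h_j))=0$. Consider
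\[
\tau=\sum_jc_j\,p_K(h_j)\otimes p_L(h_j)
\]
in the algebraic tensor product $\cT_K\otimes\cT_L\subseteq L_2(\Omega\times\Omega)$. By \eqref{iso},
\[
|\tau|^2=\frac1{K!L!}\sum_{i,j}c_ic_j(h_i,h_j)^M_{\mathbf{H}}=\binom MK\mathbf{E}\Big|\sum_jc_jp_M(h_j)\Big|^2=0 .
\]
So $\tau=0$. It remains to apply to $\tau$ the linear map $\eta\otimes\zeta\mapsto\beta(\ell\eta,\ell'\zeta)$.
\end{proof}

\section{Wick product Navier-Stokes Equation}

The data $a^{ij}=a^{ji}$, $b^i$, $\bff$ and the $Y$-valued data $\sigma^i$, $\bg$ are deterministic measurable functions on $[0,\infty)\times\mathbf{R}^d$. The assumptions are those of \cite{MR}, with constants $K_0,\delta>0$.

\textbf{A1}. $\delta|\lambda|^2\le a^{ij}(t,x)\lambda_i\lambda_j\le K_0|\lambda|^2$ for all $t,x$ and $\lambda\in\mathbf{R}^d$.

\textbf{A2}. The $x$-derivatives of $a^{ij}$ of orders $0,1,2$, and those of $b^i$ and $\sigma^i$ of orders $0,1$, are bounded by $K_0$.

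\textbf{A3}. $\int_0^t\big(|\bff(s)|^l_{1,l}+\|\bg(s)\|^{2l}_{1,l}\big)ds<\infty$ for $l=2,p$ and all $t>0$.

Write
\[
\cA\bu=\partial_i(a^{ij}\partial_j\bu),\qquad Q(\bu,\bv)=u^k\partial_k\bv,\qquad N(h,\bu)=(\sigma^i,h)_Y\partial_i\bu .
\]
By the product rule and \eqref{sob}, $|Q(\bu,\bv)|_{(1)}\le C|\bu|_{(2)}|\bv|_{(2)}$. Together with A2, A3 and H\"{o}lder's inequality in time, this gives $\bff\in\cV$ and
\begin{equation}\label{bil}
\begin{gathered}
\|Q(\bu,\bv)\|_\cV\le C(T-r)^{1/2}\|\bu\|_\cU\|\bv\|_\cU,\\
\|N(h,\bu)\|_\cV\le C_T\|h\|_{L_4}\|\bu\|_\cU,\qquad \|(\bg,h)_Y\|_\cV\le C_T\|h\|_{L_4}.
\end{gathered}
\end{equation}
All the integral equations below are understood in $\X^0$, for every $t$. Their solutions are solenoidal whenever the initial values are.

\begin{definition}\label{sol}
Let $\bw\in\cT'(\X^2)$, $\dv\bw=0$. A process $\bu\in C\cT'([r,T],\X^2)$ is a solution of \eqref{nse} if, for all $h\in\mathbf{L}$ and $M\ge0$,
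\begin{equation}\label{sys}
\begin{aligned}
\bu^{M,h}(t)=\bw^{M,h}&+\int_r^t\cP\Big[\cA\bu^{M,h}+b^i\partial_i\bu^{M,h}-\sum_{K+L=M}Q(\bu^{K,h},\bu^{L,h})\\
&+N(h,\bu^{M-1,h})+1_{M=0}\bff+1_{M=1}(\bg,h)_Y\Big]ds,
\end{aligned}
\end{equation}
where $\bu^{-1,h}=0$.
\end{definition}

\begin{definition}
Let $\mathbf{b}\in\mathcal{B}$. A formal series $\sum_\alpha\bu_\alpha(t)\xi_\alpha$ with $\bu_\alpha\in\cU$ is a $\mathcal{D}(\mathbf{b})$-solution of \eqref{nse} with initial value $\sum_\alpha\bw_\alpha\xi_\alpha$ if, for all $\alpha$,
\begin{equation}\label{prop}
\begin{aligned}
\bu_\alpha(t)=\bw_\alpha&+\int_r^t\cP\Big[\cA\bu_\alpha+b^i\partial_i\bu_\alpha-\sum_{\gamma\le\alpha}\sqrt{\tbinom\alpha\gamma}\,Q(\bu_{\alpha-\gamma},\bu_\gamma)+1_{\alpha=0}\bff\\
&+\sum_{k:\alpha_k\ge1}\big(\sqrt{\alpha_k}\,N(e_k,\bu_{\alpha-\varepsilon_k})+1_{\alpha=\varepsilon_k}(\bg,e_k)_Y\big)\Big]ds .
\end{aligned}
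\end{equation}
\end{definition}

\begin{remark}\label{equiv}
Multiply \eqref{prop} by $z^\alpha/\sqrt{\alpha!}$ and sum over $|\alpha|=M$. The result is \eqref{sys} with $h=e_z$ and
\[
\bu^{M,h}=\sum_{|\alpha|=M}\frac{z^\alpha\bu_\alpha}{\sqrt{\alpha!}},\qquad \bw^{M,h}=\sum_{|\alpha|=M}\frac{z^\alpha\bw_\alpha}{\sqrt{\alpha!}} .
\]
Both sides are polynomials in $z$. Hence \eqref{prop} holds for all $\alpha$ if and only if these sums satisfy \eqref{sys} for all $M$ and $z$.
\end{remark}

The following linear result is proved in the Appendix.

\begin{proposition}\label{stokes}
Let A1, A2 hold and $\bc\in\cU$. For every solenoidal $\bw\in\X^2$ and every $\bF\in\cV$, there is exactly one $\bu=S_\bc(\bw,\bF)\in\cU$ such that
\begin{equation}\label{st}
\bu(t)=\bw+\int_r^t\cP\big[\cA\bu+b^i\partial_i\bu-Q(\bc,\bu)-Q(\bu,\bc)+\bF\big]ds .
\end{equation}
The map $S_\bc$ is linear, and $\|\bu\|_\cU\le C(|\bw|_{(2)}+\|\bF\|_\cV)$. The constant $C$ depends only on $d,p,\delta,K_0$ and on upper bounds for $T-r$ and $\|\bc\|_\cU$.
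\end{proposition}

For $M=0$, equation \eqref{sys} does not involve $h$. It is the integral form of \eqref{det}.

\begin{lemma}\label{ns}
Let A1--A3 hold, $r\ge0$, and let $\bw_0\in\X^2$ be solenoidal. There is $T_1=T_1(r,\bw_0)\in(r,\infty]$ such that, for $T>r$, equation \eqref{det} has a solution $\bu_0\in C([r,T],\X^2)$ if and only if $T<T_1$. This solution is unique.
\end{lemma}

\begin{proof}
Solutions are the fixed points of $\bu\mapsto S_0(\bw_0,\bff-Q(\bu,\bu))$. Take the constant $C$ of Proposition \ref{stokes} for $\bc=0$ and $T-r\le1$, and set
\[
\rho=1+C\big(|\bw_0|_{(2)}+\|\bff\|_{L_2([r,r+1],\X^1)}\big).
\]
By \eqref{bil}, for small $T-r$ the map is a contraction of the closed ball of radius $\rho$ in $\cU$. This proves local existence.

The difference of two solutions $\bu,\bv$ on any interval solves \eqref{st} with $\bc=(\bu+\bv)/2$ and zero data, so it vanishes. Let $T_1$ be the supremum of those $T$ for which a solution exists. By local existence, a solution on $[r,T]$ can be continued beyond $T$, so $T<T_1$.
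\end{proof}

\section{Markov property and independence of basis}

We can now state the theorem of Mikulevicius and Rozovskii.

\begin{theorem}\label{main}
Let A1--A3 hold, $\bw\in\cT'(\X^2)$, $\dv\bw=0$, and $\bw_0=\langle1,\bw\rangle$. Let $0\le r<T<T_1(r,\bw_0)$.

(i) Equation \eqref{nse} has a unique solution $\bu\in C\cT'([r,T],\X^2)$. Its mean $\langle1,\bu\rangle$ is the solution $\bu_0$ of \eqref{det}.

(ii) If $\bw$ is $\mathcal{F}^W_r$-measurable, then $\bu$ is adapted.

(iii) The solution extends all $\mathcal{D}(\mathbf{b})$-solutions. More precisely, for each $\mathbf{b}\in\mathcal{B}$ the series $\sum_\alpha\langle\xi_\alpha,\bu(t)\rangle\xi_\alpha$ is the unique $\mathcal{D}(\mathbf{b})$-solution with initial value $\sum_\alpha\langle\xi_\alpha,\bw\rangle\xi_\alpha$.
\end{theorem}

In \cite{MR}, $T_1$ is a time of existence for \eqref{det}. Here it is the maximal one. The range of $T$ cannot be enlarged, because the mean of any solution solves \eqref{det}.

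We first solve \eqref{sys} for a single $h$.

\begin{lemma}\label{fixed}
Under the assumptions of Theorem \ref{main}, for each $h\in\mathbf{L}$ the system \eqref{sys} has a unique solution $U_M(h)\in\cU$, $M\ge0$. It is given by $U_0(h)=\bu_0$ and, for $M\ge1$,
\begin{equation}\label{rec}
\begin{aligned}
U_M(h)&=S_{\bu_0}\big(\bw^{M,h},F_M(h)\big),\\
F_M(h)&=-\sum_{K=1}^{M-1}Q\big(U_K(h),U_{M-K}(h)\big)+N\big(h,U_{M-1}(h)\big)+1_{M=1}(\bg,h)_Y .
\end{aligned}
\end{equation}
Uniqueness also holds on every interval $[r,t]$, $t\le T$.
\end{lemma}

\begin{proof}
For $M=0$ this is Lemma \ref{ns}. For $M\ge1$, separate the terms $K=0$ and $L=0$ in \eqref{sys}. The equation becomes \eqref{st} with $\bc=\bu_0$ and $\bF=F_M(h)$, and $F_M(h)\in\cV$ by \eqref{bil}. Now apply Proposition \ref{stokes} and induction, on $[r,T]$ or on $[r,t]$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(i) By Lemma \ref{fixed}, any solution satisfies $\bu^{M,h}=U_M(h)$. The $p_M(h)$ span $\cT$, so there is at most one solution.

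For existence, we show by induction that $U_M\in\Pi_M(\cU)$. The map $U_0$ is constant. Let $M\ge1$ and suppose that $U_K\in\Pi_K(\cU)$ for all $K<M$. By \eqref{bil} and Lemma \ref{wick}, every term of $F_M$ belongs to $\Pi_M(\cV)$. Also, $\bw^{M,\cdot}$ belongs to $\Pi_M(\X^2)$ and takes solenoidal values. Since $S_{\bu_0}$ is bounded and linear, \eqref{rec} gives $U_M\in\Pi_M(\cU)$.

The sequence $(U_M)$ therefore defines an element of $\cT'(\cU)$. Evaluating it at $t\in[r,T]$ gives a process $\bu\in C\cT'([r,T],\X^2)$ with $\bu^{M,h}=U_M(h)$. This is the required solution.

(ii) Fix $t\in[r,T]$ and $h\in\mathbf{L}$, and put $h'=h1_{[0,t]}$. Since $\bw$ is $\mathcal{F}^W_r$-measurable,
\[
\bw^{M,h'}=\bw^{M,h1_{[0,r]}}=\bw^{M,h},\qquad M\ge0 .
\]
So the systems \eqref{sys} for $h$ and for $h'$ coincide on $[r,t]$. By Lemma \ref{fixed}, $\bu^{M,h}(t)=\bu^{M,h'}(t)$ for all $M$. Thus $\bu(t)$ is $\mathcal{F}^W_t$-measurable.

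(iii) Put $\bu_\alpha=\langle\xi_\alpha,\bu\rangle$ and $\bw_\alpha=\langle\xi_\alpha,\bw\rangle$. By \eqref{gen}, $\bu^{M,e_z}$ and $\bw^{M,e_z}$ are the sums in Remark \ref{equiv}, so $(\bu_\alpha)$ solves \eqref{prop}. If $(\tilde\bu_\alpha)$ is another solution, then Remark \ref{equiv} and Lemma \ref{fixed} give
\[
\sum_{|\alpha|=M}\frac{z^\alpha\tilde\bu_\alpha}{\sqrt{\alpha!}}=U_M(e_z)=\sum_{|\alpha|=M}\frac{z^\alpha\bu_\alpha}{\sqrt{\alpha!}}
\]
for all $M$ and $z$. Hence $\tilde\bu_\alpha=\bu_\alpha$. \qed

\subsection{Markov property and Catalan numbers}

We record two further conclusions of \cite{MR}. Neither is used in the proof of Theorem \ref{main}. Denote by $\bu_{r,\bw}$ the solution started from $\bw$ at time $r$.

\begin{corollary}[Markov property]
Let $\bu=\bu_{r,\bw}$ be as in Theorem \ref{main}, and $r\le r'<T$. Then $\bu=\bu_{r',\bu(r')}$ on $[r',T]$. If $\bw$ is $\mathcal{F}^W_r$-measurable, then the new initial value $\bu(r')$ is $\mathcal{F}^W_{r'}$-measurable.
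\end{corollary}

\begin{proof}
The restriction of $\bu$ to $[r',T]$ satisfies Definition \ref{sol} with initial value $\bu(r')$, and $T<T_1(r',\bu_0(r'))$ by Lemma \ref{ns}. Apply parts (i) and (ii) of Theorem \ref{main}.
\end{proof}

The next proof is the counting argument of \cite{KL} and \cite{MR}. Let $C_n=\frac1{n+1}\binom{2n}n$ be the Catalan numbers.

\begin{corollary}
In Theorem \ref{main}, let $\bw$ be deterministic, and let $\mathbf{b}\in\mathcal{B}$ satisfy $\sup_k\|e_k\|_{L_4}<\infty$. Then there is a constant $B_0$ such that
\[
\|\bu_\alpha\|_\cU\le C_{n-1}B_0^{2n-1}\frac{n!}{\sqrt{\alpha!}},\qquad n=|\alpha|\ge1 .
\]
Moreover, $\sum_\alpha(|\alpha|!)^{-1}\|\bu_\alpha\|_\cU^2\prod_k(2k)^{-2q\alpha_k}<\infty$ for all large $q$.
\end{corollary}

\begin{proof}
Set $m_\alpha=\|\bu_\alpha\|_\cU/\sqrt{\alpha!}+1_{|\alpha|=1}$. By \eqref{prop}, \eqref{bil} and Proposition \ref{stokes}, there is $B_0\ge1$ such that $m_{\varepsilon_k}\le B_0$ for all $k$, and $m_\alpha\le B_0\sum_{0<\gamma<\alpha}m_{\alpha-\gamma}m_\gamma$ for $|\alpha|\ge2$. The identities
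\[
\sum_{\gamma\le\alpha,\,|\gamma|=K}\frac{K!}{\gamma!}\frac{(n-K)!}{(\alpha-\gamma)!}=\frac{n!}{\alpha!},\qquad \sum_{K=1}^{n-1}C_{K-1}C_{n-K-1}=C_{n-1}
\]
give $m_\alpha\le C_{n-1}B_0^{2n-1}n!/\alpha!$ by induction. Since $C_{n-1}\le4^n$, the multinomial theorem bounds the part $|\alpha|=n$ of the series by $\big(16B_0^4\sum_k(2k)^{-2q}\big)^n$. This is summable for large $q$.
\end{proof}

\section{Appendix. Stokes equation}

We use the theorem of J.-L. Lions \cite[Theorem 10.9]{B} in the following form. Under A1, for $v_0\in L_2$ and $\psi\in L_2([r,T],H_2^{-1})$, the scalar problem
\[
\partial_tv=\cA v+\psi,\qquad v(r)=v_0,
\]
has a unique solution $v\in C([r,T],L_2)\cap L_2([r,T],H^1_2)$, and $\partial_tv\in L_2([r,T],H_2^{-1})$.

\begin{lemma}\label{scalar}
Let A1 hold and $2\le q<\infty$. Let $v_0\in L_2\cap L_q$ and $\psi=D^0+\partial_iD^i$, where $D=(D^0,\dots,D^d)\in L_2([r,T],L_2\cap L_q)$. Then $v\in C([r,T],L_q)$ and
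\begin{equation}\label{en}
|v(t)|_q^2\le C\Big(|v_0|_q^2+\int_r^t|D(s)|_q^2\,ds\Big),\qquad r\le t\le T,
\end{equation}
where $C$ depends only on $q$, $\delta$ and an upper bound for $T-r$.
\end{lemma}

\begin{proof}
For $n\ge1$ define $\varphi=\varphi_n$ by $\varphi''(y)=(|y|\wedge n)^{q-2}$ and $\varphi(0)=\varphi'(0)=0$. The function $\varphi''$ is nondecreasing in $|y|$, and $\varphi(y)\ge y^2\varphi''(y/2)/8$. Hence
\begin{equation}\label{phi}
|\varphi'(y)|\le|y|\varphi''(y),\qquad (|y|\wedge n)^q\le y^2\varphi''(y)\le2^{q+1}\varphi(y).
\end{equation}
Since $\varphi''$ is bounded and continuous, $I(t)=\int\varphi(v(t,x))dx$ is absolutely continuous, and $I'$ is the pairing of $\partial_tv\in H_2^{-1}$ with $\varphi'(v)\in H^1_2$. (Mollify $v$ in $x$ and pass to the limit, using the continuity of $v\mapsto\varphi'(v)$ on $L_2([r,T],H^1_2)$.) By A1, \eqref{phi} and the inequalities of Young and H\"{o}lder,
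\begin{align*}
I'&=-\int\varphi''(v)(a^{ij}\partial_jv+D^i)\partial_iv\,dx+\int\varphi'(v)D^0dx\\
&\le C\int\varphi''(v)(v^2+|D|^2)\,dx\le C\big(I+I^{1-2/q}|D|_q^2\big),
\end{align*}
with $C$ independent of $n$. So for $\epsilon>0$ the function $J=(I+\epsilon)^{2/q}$ satisfies $J'\le C(J+|D|_q^2)$. Apply Gronwall's inequality, let $\epsilon\to0$, and then let $n\to\infty$. Since $\varphi_n(y)\uparrow|y|^q/(q(q-1))$, we obtain \eqref{en}.

If $v_0$ and $D$ are also bounded, then \eqref{en} applies with $2q$ in place of $q$. So $v$ is bounded in $L_{2q}$ and continuous in $L_2$, and therefore continuous in $L_q$ by interpolation. In general, replace the data by $v_01_{|v_0|\le n}$ and $D1_{|D|\le n}$. By \eqref{en}, the corresponding solutions converge to $v$ in $L_q$, uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stokes}]
Define
\begin{gather*}
B\bu=b^i\partial_i\bu-Q(\bc,\bu)-Q(\bu,\bc),\qquad (Z\bu)^i=(\partial_ka^{ij})\partial_ju^k,\\
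R^i\bu=-(\Delta a^{ij})\partial_j\bu-2(\partial_ka^{ij})\partial_k\partial_j\bu .
\end{gather*}
By A2 and \eqref{sob}, the operators $B,Z:\X^2\to\X^1$ and $\cA,R^i:\X^2\to\X^0$ are bounded, uniformly in $t$. For $\bu\in\mathbb{H}^3_2$ the product rule gives
\begin{align}
(1-\Delta)\cA\bu&=\cA(1-\Delta)\bu+\partial_iR^i\bu,\label{c1}\\
\dv\cA\bu&=\cA\dv\bu+\dv Z\bu .\label{c2}
\end{align}

\emph{Existence.} We first solve the auxiliary problem
\begin{equation}\label{aux}
\partial_t\bu=\cA\bu+G(\bu),\quad\bu(r)=\bw,\qquad G(\bu)=\cP(B\bu+\bF)-(1-\cP)Z\bu .
\end{equation}
For $\bu\in\cU$ put $\Gamma\bu=(1-\Delta)^{-1}\bv$, where $\bv$ solves, component by component,
\[
\partial_t\bv=\cA\bv+G(\bu)+\partial_i\big(R^i\bu-\partial_iG(\bu)\big),\qquad\bv(r)=(1-\Delta)\bw .
\]
By Lemma \ref{scalar} with $q=2,p$, the map $\Gamma:\cU\to\cU$ is well defined and affine. Writing $\Gamma\bu=\Gamma(0)+\Lambda\bu$, we have
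\[
\|\Gamma(0)\|_\cU\le C(|\bw|_{(2)}+\|\bF\|_\cV),\qquad |(\Lambda\bu)(t)|_{(2)}^2\le C\int_r^t|\bu(s)|_{(2)}^2\,ds .
\]
Iterating gives $\|\Lambda^n\|^2\le C^n(T-r)^n/n!$. Hence $\bu=\sum_{n\ge0}\Lambda^n\Gamma(0)$ is a fixed point of $\Gamma$. It is linear in $(\bw,\bF)$ and satisfies the stated estimate. At the fixed point, $(1-\Delta)\bu=\bv\in L_2([r,T],\mathbb{H}^1_2)$. So \eqref{c1} applies and shows that $\bu$ solves \eqref{aux}.

Since $\dv G(\bu)=-\dv Z\bu$, it follows from \eqref{c2} that $\theta=\dv\bu\in C([r,T],H^1_2)$ solves $\partial_t\theta=\cA\theta$, $\theta(r)=0$. Therefore $\theta=0$. By \eqref{c2} again, $\cA\bu-Z\bu$ is solenoidal, that is, $(1-\cP)Z\bu=(1-\cP)\cA\bu$. With this identity, \eqref{aux} becomes \eqref{st}.

\emph{Uniqueness.} Let $\bu\in\cU$ solve \eqref{st} with $\bw=0$ and $\bF=0$. Then $\cP\bu=\bu$, and $\bu$ is Lipschitz in $t$ with values in $L_2$. By \eqref{sob}, $|B\bu|_2\le C(|\bu|_2+|\nabla\bu|_2)$. So
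\[
\tfrac12\tfrac d{dt}|\bu|_2^2=(\cA\bu+B\bu,\bu)_{L_2}\le-\delta|\nabla\bu|_2^2+C(|\bu|_2+|\nabla\bu|_2)|\bu|_2\le C'|\bu|_2^2 ,
\]
and $\bu=0$ by Gronwall's inequality.
\end{proof}

\end{document}
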